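\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\numberwithin{equation}{section}

\renewcommand\>{\rangle}
\newcommand\<{\langle}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cD{\mathcal{D}}
\newcommand\cU{\mathcal{U}}
\DeclareMathOperator\Ap{Ap}
\DeclareMathOperator\Max{Max}

\begin{document}

\title[On the possible lengths of irreducible decompositions]{On the possible lengths of irreducible decompositions of numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the following question:\ ``given the multiplicity $m$ of a numerical semigroup $S$, how many components can occur when $S$ is written as an irredundant intersection of irreducible numerical semigroups?''  The set of all such numbers was conjectured to be an interval, and this was known for $m \le 6$.  We prove the conjecture for every $m$, and determine exactly which intervals occur.  If $p$ is the smallest prime factor of $m$, they are $\{1\}$ and the intervals $[\alpha,\beta]$ with $2 \le \alpha \le \beta \le m-1$ and $\alpha \le m - m/p$.  Our approach treats a decomposition as a cover of the maximal elements of the Kunz nilsemigroup of $S$.
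\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

By a \emph{numerical semigroup} we mean a submonoid $S$ of $(\ZZ_{\ge 0},+)$ with finite complement, and we write $\<n_1, \ldots, n_k\>$ for the monoid generated by $n_1, \ldots, n_k$.  The elements of $\ZZ_{\ge 0} \setminus S$ are the \emph{gaps} of $S$.  The largest gap is the \emph{Frobenius number} $\mathsf F(S)$, and the smallest positive element of $S$ is the \emph{multiplicity} $\mathsf m(S)$.  We call $S$ \emph{irreducible} if it is not the intersection of two strictly larger numerical semigroups.  The irreducible numerical semigroups are the symmetric and the pseudo-symmetric ones, according to whether the Frobenius number is odd or even~\cite{irreducible}.

Every numerical semigroup is an intersection
\[
S = T_1 \cap \cdots \cap T_k
\]
of irreducible ones.  If no $T_j$ can be left out, we call $\{T_1, \ldots, T_k\}$ a \emph{decomposition} of~$S$ of \emph{length} $k$, and the $T_j$ its \emph{components}.  The length is not determined by $S$.  For instance,
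\begin{equation}\label{eq:example}
\<6,7,8,9,10,11\> = \<2,7\> \cap \<3,5,7\> = \<3,4\> \cap \<3,5,7\> \cap \<2,5\>
\end{equation}
exhibits decompositions of lengths 2 and 3.  We write $\Lambda(S)$ for the set of lengths of all decompositions of $S$.

\begin{question}\label{q:main}
Which sets occur as $\Lambda(S)$ for a numerical semigroup $S$ of a given multiplicity $m$?
\end{question}

Rosales and Branco studied these decompositions in~\cite{decomposition,irreducible}, and questions about their lengths appear in the problem list of Delgado, Garc\'ia-S\'anchez, and Rosales~\cite{problemlist}.  Bogart and Seyed Fakhari~\cite{unbounded} answered one of those questions by showing that $\min \Lambda(S)$ can be arbitrarily large.  The work closest to ours is that of Garc\'ia-S\'anchez and O'Neill~\cite{lengths}.  They state the conjecture that $\Lambda(S)$ is always an interval of integers, and prove it when $\mathsf m(S) \le 6$.  They also construct decompositions whose lengths fill a long interval for a family of semigroups in which $\min \Lambda(S)$ is unbounded.

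Our construction of examples draws on a different counting problem.  Elmacioglu, Hilmer, O'Neill, Okandan, and Park-Kaufmann~\cite{minprescard} studied the number of minimal relations of $S$ through its Kunz nilsemigroup, a finite quotient of $S$ whose role in minimal presentations was developed in~\cite{kunzfaces3}.  They obtain bounds by collapsing one maximal element of the nilsemigroup at a time, and obtain examples by choosing its divisibility poset first and the generators of $S$ afterwards.  We use the second idea in Section~\ref{sec:family}, and describe decompositions in terms of the same poset.  Each component of a decomposition singles out a lower set of the poset, and these lower sets must cover the maximal elements.

This paper has two aims.
\begin{itemize}
\item
In Section~\ref{sec:interval}, we prove that $\Lambda(S)$ is an interval for every numerical semigroup (Theorem~\ref{t:interval}).  The same holds if only symmetric, or only pseudo-symmetric, components are allowed.

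\item
In Sections~\ref{sec:upperbound} and~\ref{sec:family}, we answer Question~\ref{q:main} for every $m \ge 2$ (Theorem~\ref{t:classification}).  If $p$ is the smallest prime factor of $m$, the sets that occur are $\{1\}$ and the intervals $[\alpha,\beta]$ with
\[
2 \le \alpha \le \beta \le m - 1
\qquad \text{and} \qquad
\alpha \le m - \frac{m}{p}.
\]
\end{itemize}

\begin{table}[t]
\begin{center}
\begin{tabular}{c|c|l}
$m$ & $m - m/p$ & sets $\Lambda(S)$ other than $\{1\}$ \\
\hline
3 & 2 & $\{2\}$ \\
4 & 2 & $\{2\}$, $[2,3]$ \\
5 & 4 & $\{2\}$, $[2,3]$, $[2,4]$, $\{3\}$, $[3,4]$, $\{4\}$ \\
6 & 3 & $\{2\}$, $[2,3]$, $[2,4]$, $[2,5]$, $\{3\}$, $[3,4]$, $[3,5]$ \\
7 & 6 & $[\alpha,\beta]$ with $2 \le \alpha \le \beta \le 6$ \\
8 & 4 & $[\alpha,\beta]$ with $2 \le \alpha \le 4$ and $\alpha \le \beta \le 7$ \\
9 & 6 & $[\alpha,\beta]$ with $2 \le \alpha \le 6$ and $\alpha \le \beta \le 8$
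\end{tabular}
\end{center}
\medskip
\caption{The sets of decomposition lengths for $3 \le m \le 9$.}
\label{tab:attained}
\end{table}

Table~\ref{tab:attained} lists the answer for small $m$.  Theorem~\ref{t:interval} explains why each entry is an interval, Theorem~\ref{t:upperbound} bounds the two endpoints, and Theorem~\ref{t:family} gives an explicit semigroup for each entry.  In particular, every interval $[\alpha,\beta]$ with $2 \le \alpha \le \beta$ occurs, and for $m \ge 3$, all subintervals of $[2,m-1]$ occur in multiplicity $m$ precisely when $m$ is prime.  Section~\ref{sec:questions} collects some questions that remain.

\section{An overview of Kunz nilsemigroups and irreducible oversemigroups}
\label{sec:overview}

In this section, we translate decompositions into covers of a finite poset.  The only result we use without proof is the following standard characterization; see~\cite{irreducible} or~\cite{numerical}.

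\begin{thm}\label{t:irreducible}
For a numerical semigroup $T \ne \ZZ_{\ge 0}$ with $\mathsf F(T) = f$, the following are equivalent:
\begin{enumerate}[(i)]
\item
$T$ is irreducible;

\item
$T$ is maximal among the numerical semigroups that do not contain $f$; and

\item
$f - x \in T$ for every integer $x \notin T$ with $x \ne f/2$.
\end{enumerate}
\end{thm}

It follows that if $f$ is a gap of a numerical semigroup $S'$, then $S'$ lies in an irreducible numerical semigroup with Frobenius number $f$.  Indeed, choose $T \supseteq S'$ maximal with $f \notin T$.  Adjoining all integers larger than $f$ to $T$ yields a numerical semigroup that omits $f$, so $\mathsf F(T) = f$, and $T$ satisfies~(ii).

\begin{notation}
From now on, $S$ is a numerical semigroup of multiplicity $m \ge 2$, and $p$ is the smallest prime factor of $m$.  All intervals are intervals of integers.  An \emph{oversemigroup} of $S$ is a numerical semigroup containing $S$.
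\end{notation}

For $i \in \ZZ_m$, let $a_i$ be the smallest element of $S$ congruent to $i$ modulo $m$.  These elements form the \emph{Ap\'ery set} $\Ap(S)$.  For $i \ne 0$ we have $a_i > m$, and
\[
g_i = a_i - m
\]
is the largest gap of $S$ in the class $i$.  No gap lies in the class $0$.

The \emph{Kunz nilsemigroup} of $S$ is the set $N = \ZZ_m \cup \{\infty\}$, in which $\infty$ is absorbing and the sum of $i$ and $j$ is $i + j$ if $a_i + a_j = a_{i+j}$ and is $\infty$ otherwise.  Divisibility in $N$ orders $\ZZ_m$ by
\[
i \preceq j
\qquad \text{if and only if} \qquad
a_j - a_i \in S.
\]
This is the \emph{Kunz poset} of $S$, and we write $\Max(N)$ for its set of maximal elements.  Since $0$ lies below every element and $m \ge 2$, we have $0 \notin \Max(N)$.  If $i \in \Max(N)$ and $s \in S$ is nonzero, then $a_i + s \notin \Ap(S)$, and hence
\begin{equation}\label{eq:maximal}
g_i + s \in S.
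\end{equation}

\begin{defn}\label{d:retain}
An oversemigroup $T$ of $S$ \emph{retains} a nonzero class $i \in \ZZ_m$ if $g_i \notin T$.  We write $K(T)$ for the set of classes that $T$ retains.
\end{defn}

Since $m \in T$, the class $i$ is retained exactly when $S$ and $T$ have the same elements in that class.

\begin{lemma}\label{l:cover}
Let $T, T_1, \ldots, T_k$ be oversemigroups of $S$.
\begin{enumerate}[(a)]
\item
The set $K(T) \cup \{0\}$ is a lower set of the Kunz poset.

\item
We have $S = T_1 \cap \cdots \cap T_k$ if and only if every element of $\Max(N)$ is retained by some $T_j$.  In this case, every nonzero class is retained by some $T_j$.

\item
If the $T_j$ are irreducible and intersect in $S$, then they form a decomposition if and only if each retains an element of $\Max(N)$ that no other retains.
\end{enumerate}
\end{lemma}

\begin{proof}
If $0 \ne i \preceq j$ and $g_i \in T$, then $g_j = g_i + (a_j - a_i) \in T$, which proves~(a).  Next, the $T_j$ intersect in $S$ if and only if every nonzero class is retained by one of them.  Indeed, each $g_i$ must be missing from some $T_j$, and that $T_j$ then omits every gap of $S$ in the class $i$.  By~(a), it suffices to check the maximal classes, which proves~(b).  Part~(c) follows by applying~(b) with one $T_j$ left out.
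\end{proof}

By part~(a), each oversemigroup $T$ determines a quotient of $N$, in which the nonzero classes outside $K(T)$ are identified with $\infty$.  The next lemma is our means of retaining several classes with one component.

\begin{lemma}\label{l:joint}
Fix a nonzero class $k$ and a possibly empty set $I$ of nonzero classes such that $a_i < a_k$ for each $i \in I$.  If
\[
g_k \notin S + \<a_k - a_i : i \in I\>,
\]
then some irreducible oversemigroup of $S$ retains $k$ and every $i \in I$.
\end{lemma}

\begin{proof}
Choose an irreducible numerical semigroup $T$ with Frobenius number $g_k$ that contains $S + \<a_k - a_i : i \in I\>$.  For $i \in I$, the equality $g_i + (a_k - a_i) = g_k$ forces $g_i \notin T$.
\end{proof}

\begin{example}\label{e:first}
For $S = \<6,7,8,9,10,11\>$, we have $g_i = i$ for $i \in [1,5]$, and all five nonzero classes are maximal.  The components in~\eqref{eq:example} satisfy
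\[
\begin{array}{l@{\qquad}l}
K(\<2,7\>) = \{1,3,5\}, & K(\<3,5,7\>) = \{1,2,4\}, \\[2pt]
K(\<3,4\>) = \{1,2,5\}, & K(\<2,5\>) = \{1,3\}.
\end{array}
\]
In the decomposition of length 3, each of the classes $3$, $4$, and $5$ is retained by exactly one component.
\end{example}

\section{An interval of decomposition lengths}
\label{sec:interval}

In this section, we prove that $\Lambda(S)$ is an interval.  We transform one decomposition into another through a sequence of steps, each of which raises the length by at most one.  A step may lower the length by any amount.

\begin{defn}\label{d:exchange}
The \emph{exchange graph} of $S$ has as vertices the irreducible oversemigroups of $S$ other than $\ZZ_{\ge 0}$.  Two vertices $T$ and $T'$ are adjacent if $\mathsf F(T) = \mathsf F(T')$ and $|T \setminus T'| = |T' \setminus T| = 1$.
\end{defn}

\begin{example}\label{e:exchange}
For the semigroup in Example~\ref{e:first}, removing $2$ from $\<2,7\>$ and inserting $3$ produces the adjacent vertex $\<3,4\>$.  The only retained class lost in this exchange is $3$, and $\<2,5\>$ retains it.  Replacing $\<2,7\>$ with the pair $\<3,4\>$, $\<2,5\>$ turns the first decomposition in~\eqref{eq:example} into the second.
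\end{example}

Exchanges of this kind were used by Blanco and Rosales~\cite{tree} to arrange the irreducible numerical semigroups with a given Frobenius number in a tree.  We need paths that stay among the oversemigroups of $S$, so we include a proof.

\begin{lemma}\label{l:connected}
Any two vertices of the exchange graph with the same Frobenius number are joined by a path.
\end{lemma}

\begin{proof}
Let $T \ne T'$ be vertices with Frobenius number $f$.  We induct on the size of the symmetric difference $T \mathbin\triangle T'$.  Let $x$ be its smallest element, and assume without loss of generality that $x \in T \setminus T'$.  Then $0 < x < f$, and $x \ne f/2$ since $f \notin T$.  Theorem~\ref{t:irreducible} gives $y = f - x \in T'$, while $y \notin T$ since $x + y = f$.  The minimality of $x$ now yields $x < f/2 < y$.  It also shows that $x$ is not a sum of two nonzero elements of $T$, as both summands would lie in $T'$.

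We claim that
\[
T'' = (T \setminus \{x\}) \cup \{y\}
\]
is a numerical semigroup.  The set $T \setminus \{x\}$ is closed under addition, so it suffices to consider $y + t$ for nonzero $t \in T''$.  This sum exceeds $f/2$, and in particular differs from $x$.  If it were not in $T$, then Theorem~\ref{t:irreducible} would give
\[
x - t = f - (y + t) \in T.
\]
For $t = y$ this is impossible since $x - y < 0$.  For $t \in T \setminus \{0,x\}$, it would express $x$ as a sum of two nonzero elements of $T$.  This proves the claim.

The semigroup $T''$ has Frobenius number $f$, and it satisfies condition~(iii) of Theorem~\ref{t:irreducible} because $T$ does and $x + y = f$.  It also contains $T \cap T' \supseteq S$.  Hence $T''$ is a vertex adjacent to $T$.  Since $T'' \mathbin\triangle T' = (T \mathbin\triangle T') \setminus \{x,y\}$, the induction hypothesis completes the proof.
\end{proof}

\begin{thm}\label{t:interval}
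Let $\cD$ and $\cU$ be decompositions of $S$, and let $k \in [|\cD|, |\cU|]$.  Then $S$ has a decomposition of length $k$ in which every component has the same Frobenius number as some component of $\cD$ or $\cU$.  In particular, $\Lambda(S)$ is an interval.
\end{thm}

\begin{proof}
Call a vertex of the exchange graph \emph{terminal} if it contains a member of $\cU$ as a subset.  Every vertex $T$ is joined by a path to a terminal one.  Indeed, $f = \mathsf F(T)$ is a gap of $S$, so it is a gap of some $U \in \cU$.  This $U$ lies in an irreducible numerical semigroup with Frobenius number $f$, and Lemma~\ref{l:connected} joins that semigroup to $T$.  We may therefore define
\[
d(T) = \begin{cases}
0 & \text{if } T \in \cU; \\
1 + (\text{distance from $T$ to the nearest terminal vertex}) & \text{otherwise.}
\end{cases}
\]
The \emph{weight} of a set of vertices is the sum of the values of $d$ on it.

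Let $\cD'$ be any decomposition of $S$ of positive weight, and choose $T \in \cD'$ with $d(T) > 0$.  We replace $T$ as follows.
\begin{itemize}
\item
If $d(T) = 1$, then $T$ contains some $U \in \cU$.  We replace $T$ with $U$, noting that $K(T) \subseteq K(U)$.

\item
If $d(T) \ge 2$, then $T$ has a neighbor $T'$ with $d(T') < d(T)$.  The unique element of $T' \setminus T$ is a gap of $S$, so it lies in a nonzero class $i$, and $K(T) \subseteq K(T') \cup \{i\}$.  By Lemma~\ref{l:cover}(b), some $U \in \cU$ retains $i$.  We replace $T$ with $T'$ and $U$, noting that $K(T) \subseteq K(T') \cup K(U)$.
\end{itemize}
In both cases, the new family has at most $|\cD'| + 1$ members and strictly smaller weight, and its intersection is $S$ by Lemma~\ref{l:cover}(b).  Discarding redundant members one at a time produces a decomposition, and raises neither the size nor the weight.

Starting from $\cD$ and repeating this step, we obtain decompositions
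\[
\cD = \cD_0, \, \cD_1, \, \ldots, \, \cD_r
\qquad \text{with} \qquad
|\cD_{j+1}| \le |\cD_j| + 1,
\]
the last of which has weight $0$.  This means $\cD_r \subseteq \cU$, so $\cD_r = \cU$ since $\cU$ is irredundant.  The first $\cD_j$ with $|\cD_j| \ge k$ then has length exactly $k$.  Finally, each component introduced along the way either belongs to $\cU$ or has the same Frobenius number as the component it replaces.
\end{proof}

\begin{cor}\label{c:symmetric}
The lengths of the decompositions of $S$ whose components are all symmetric form a possibly empty interval.  The same is true with ``pseudo-symmetric'' in place of ``symmetric''.
\end{cor}

\begin{proof}
These are the decompositions in which all Frobenius numbers are odd, or all are even, so Theorem~\ref{t:interval} applies.
\end{proof}

\begin{remark}\label{r:credit}
If a class $i$ is lost in an exchange from $T$ to $T'$, then it is maximal in $K(T)$, since Lemma~\ref{l:cover}(a) applies to both $T$ and $T'$.  The loss is thus a quotient by a single maximal element, which is the operation behind the lower bound in~\cite[Section~3]{minprescard}.  The scheme of replacing one member of an irredundant family with two simpler ones, and then pruning, is borrowed from Tarski's interpolation theorem for irredundant bases~\cite{tarski}.
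\end{remark}

\section{Upper bounds on decomposition length}
\label{sec:upperbound}

In this section, we bound both endpoints of $\Lambda(S)$ in terms of $m$.  Section~\ref{sec:family} will show that these bounds are sharp, and that there are no further constraints.

\begin{thm}\label{t:upperbound}
We have
\[
\max \Lambda(S) \le |\!\Max(N)| \le m - 1
\qquad \text{and} \qquad
\min \Lambda(S) \le m - \frac{m}{p}.
\]
\end{thm}

\begin{proof}
The first claim follows from Lemma~\ref{l:cover}(c).  For the second, let $q = m/p$.  The subgroup $q\ZZ_m$ has order $p$, and it has $q - 1$ cosets that do not contain $0$.  Fix such a coset $C$, and choose $i, k \in C$ with $a_i$ as small and $a_k$ as large as possible.  Since $|C| \ge 2$, the difference $\delta = a_k - a_i$ is a positive multiple of $q$.

We claim that $g_k \notin S + \<\delta\>$.  Suppose that $g_k = s + j\delta$ with $s \in S$ and $j \ge 0$.  Then $j \ge 1$ since $g_k \notin S$.  The class of $s$ lies in $C$, so $s \ge a_i$, and
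\[
g_k \ge a_i + \delta = a_k,
\]
a contradiction.  By Lemma~\ref{l:joint}, a single irreducible oversemigroup retains both $i$ and $k$.

This handles $2(q-1)$ classes with at most $q - 1$ oversemigroups.  Each remaining nonzero class is retained by some irreducible oversemigroup, by Lemma~\ref{l:joint} with $I = \emptyset$.  In total, we have used at most
\[
(m - 1) - (q - 1) = m - \frac{m}{p}
\]
irreducible oversemigroups.  They intersect in $S$ by Lemma~\ref{l:cover}(b), so some of them form a decomposition.
\end{proof}

\section{A family attaining every permitted interval}
\label{sec:family}

In this section, we realize each interval allowed by Theorem~\ref{t:upperbound}.  As in~\cite[Section~4]{minprescard}, we begin with the Kunz poset, in which some atoms lie below further elements and the others are maximal.  We arrange for exactly $\beta$ maximal elements.  Of these, $\alpha$ have large and nearly equal Ap\'ery elements, and no component can retain two of them.  The other $\beta - \alpha$ have Ap\'ery elements of about half that size, and each can be retained either alongside a large one or separately.

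\begin{example}\label{e:family}
The semigroup $S = \<7, 65, 66, 71, 74\>$ has
\[
(a_1, \ldots, a_6) = (71, \, 65, \, 66, \, 74, \, 131, \, 132).
\]
Since $a_5 = a_2 + a_3$ and $a_6 = 2a_3$ are the only equalities of the form $a_{i+j} = a_i + a_j$ with $i, j \ne 0$, we have $\Max(N) = \{1,4,5,6\}$.  The proof below shows that the classes $5$ and $6$ need different components, that $4$ can be retained together with $5$, and that $1$ can be retained together with $6$.  It also gives a separate component for each maximal class.  Hence $\Lambda(S) = [2,4]$.
\end{example}

\begin{thm}\label{t:family}
If $2 \le \alpha \le \beta \le m - 1$ and $\alpha \le m - m/p$, then there is a numerical semigroup $S$ of multiplicity $m$ with $\Lambda(S) = [\alpha,\beta]$.
\end{thm}

\begin{proof}
Let $n = m - 1 - \alpha$, $c = \beta - \alpha$, and $M = m + 2$.  The hypotheses give
\[
0 \le c \le n, \qquad n + 2 \le m - 1, \qquad \text{and} \qquad m/p \le n + 1.
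\]
We identify the nonzero classes with $[1,m-1]$, and partition this set into the intervals
\[
\begin{array}{l@{\qquad}l}
L_1 = [1, \lceil c/2 \rceil], & P = [\lceil c/2 \rceil + 1, \, n - \lfloor c/2 \rfloor], \\[3pt]
L_2 = [n - \lfloor c/2 \rfloor + 1, \, n], & H = [n+1, \, m-1],
\end{array}
\]
the first three of which may be empty.  Writing $L = L_1 \cup L_2$, we have $|L| = c$ and $|H| = \alpha$.  Let $a_0 = 0$ and
\[
a_i = \begin{cases}
Mm + i & \text{if } i \in P; \\
(M+1)m + i & \text{if } i \in L; \\
2Mm + i & \text{if } i \in H,
\end{cases}
\]
and let $S = \{a_i + jm : i \in \ZZ_m, \ j \ge 0\}$.

We begin by finding the Kunz poset.  For $i, j \in [1,m-1]$, we have
\[
a_i + a_j \ge 2Mm + (i + j) \ge a_{i+j},
\]
where the subscript is read modulo $m$.  Thus $S$ is a numerical semigroup of multiplicity $m$ whose Ap\'ery set consists of the $a_i$, and $\mathsf F(S) = 2Mm - 1$.  Equality holds throughout exactly when $i, j \in P$ and the integer $i + j$ lies in $H$.  In particular, every element of $L \cup H$ is maximal.  If $P$ is nonempty, then its endpoints sum to $n + 1$ or $n + 2$, both of which lie in $H$.  Reflecting $P$ therefore pairs each $i \in P$ with some $j \in P$ for which $i + j \in H$, so no element of $P$ is maximal.  We conclude that
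\[
\Max(N) = L \cup H
\qquad \text{and} \qquad
|\!\Max(N)| = \beta.
\]
Note also that $g_i > Mm > \mathsf F(S)/2$ for every $i \in \Max(N)$.

We next show that $\max \Lambda(S) = \beta$.  For each $k \in \Max(N)$, the set
\[
S_k = S \cup \{g_i : i \in \Max(N), \ i \ne k\}
\]
is closed under addition, by~\eqref{eq:maximal} and because any sum of two of the adjoined elements exceeds $\mathsf F(S)$.  As $g_k \notin S_k$, there is an irreducible $T_k \supseteq S_k$ with Frobenius number $g_k$.  The only maximal class retained by $T_k$ is $k$.  By Lemma~\ref{l:cover}, the $T_k$ form a decomposition of length $\beta$, and by Theorem~\ref{t:upperbound}, no decomposition is longer.

Now we show that $\min \Lambda(S) \ge \alpha$.  It suffices to prove that no irreducible oversemigroup $T$ retains two classes $i < k$ in $H$.  Suppose that $T$ does, and let $f = \mathsf F(T)$.  Then
\[
(2M-1)m < g_i < g_k \le f \le 2Mm - 1.
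\]
Since $g_i > f/2$, Theorem~\ref{t:irreducible} shows that $\delta = f - g_i$ lies in $T$, and $0 < \delta < m$.  The integer $q = \gcd(\delta, m)$ is a proper divisor of $m$, so $q \le m/p \le n + 1$.  We may thus choose $\ell \in [0,n]$ with $\ell \equiv f \bmod q$, and then $j \in [0,m-1]$ with $\ell + j\delta \equiv f \bmod m$.  As $\ell \notin H$, the element $a_\ell + j\delta$ of $T$ satisfies
\[
a_\ell + j\delta \le (M+1)m + n + (m-1)^2 < (M + 1 + m)m = (2M - 1)m < f.
\]
It is congruent to $f$ modulo $m$, so adding copies of $m$ gives $f \in T$, a contradiction.

It remains to find a decomposition of length $\alpha$.  Let $(k, I)$ be either $(n+2, L_1)$ or $(n+1, L_2)$.  The sum of any two elements of $L_1$, equal or not, is at most $c + 1 \le n + 1$.  For $L_2$, any such sum is at least $2n - c + 2 \ge n + 2$.  In both cases,
\begin{equation}\label{eq:nosum}
i + j \ne k \qquad \text{for all} \qquad i, j \in I.
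\end{equation}
For $i \in I$, let
\[
\delta_i = a_k - a_i = (M-1)m + (k - i) > (M-1)m.
\]
We claim that $g_k \notin S + \<\delta_i : i \in I\>$, and check this according to the number of summands $\delta_i$ used.
\begin{itemize}
\item
With no summand or one summand, we would have $g_k \in S$ or $g_k - \delta_i = g_i \in S$, and both are false.

\item
With two summands, $S$ would contain $g_k - \delta_i - \delta_j = m + (i + j - k)$.  This integer lies strictly between $0$ and $2m$, where the only element of $S$ is $m$.  This contradicts~\eqref{eq:nosum}.

\item
With three or more summands, the sum exceeds $3(M-1)m \ge 2Mm > g_k$.
\end{itemize}
By Lemma~\ref{l:joint}, one irreducible oversemigroup retains $\{n+2\} \cup L_1$, and one retains $\{n+1\} \cup L_2$.  Together with the $T_k$ for the other $\alpha - 2$ classes $k \in H$, they retain all of $\Max(N)$.  Hence $S$ has a decomposition of length at most $\alpha$.

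We have shown that $\min \Lambda(S) = \alpha$ and $\max \Lambda(S) = \beta$, so $\Lambda(S) = [\alpha,\beta]$ by Theorem~\ref{t:interval}.
\end{proof}

We can now answer Question~\ref{q:main}.

\begin{thm}\label{t:classification}
Let $m \ge 2$, and let $p$ be its smallest prime factor.  A set equals $\Lambda(S)$ for some numerical semigroup $S$ of multiplicity $m$ if and only if it is $\{1\}$ or an interval $[\alpha,\beta]$ with
\[
2 \le \alpha \le \beta \le m - 1
\qquad \text{and} \qquad
\alpha \le m - \frac{m}{p}.
\]
\end{thm}

\begin{proof}
If $S$ is irreducible, then $S$ is a component of each of its decompositions, so $\Lambda(S) = \{1\}$.  This case occurs in every multiplicity, since $\<m, m+1\>$ is symmetric.  If $S$ is not irreducible, then $1 \notin \Lambda(S)$, and $\Lambda(S)$ has the stated form by Theorems~\ref{t:interval} and~\ref{t:upperbound}.  Every interval of this form occurs by Theorem~\ref{t:family}.
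\end{proof}

\begin{remark}\label{r:notdetermined}
Unlike the number of minimal relations~\cite{kunzfaces3}, the set $\Lambda(S)$ is not determined by the Kunz nilsemigroup.  The semigroups
\[
S = \<5,6,7,8,9\>
\qquad \text{and} \qquad
S' = \<5,71,72,73,74\>
\]
have the same Kunz nilsemigroup, with four maximal elements.  The only irreducible oversemigroups of $S$ that omit $4$ and $3$ are $\<3,5,7\>$ and $\<2,5\>$, respectively, and these intersect in $S$.  Hence $\Lambda(S) = \{2\}$.  On the other hand, $S'$ is the semigroup constructed in Theorem~\ref{t:family} for $m = 5$ and $\alpha = \beta = 4$, so $\Lambda(S') = \{4\}$.
\end{remark}

\section{Some open questions}
\label{sec:questions}

Remark~\ref{r:notdetermined} suggests refining Question~\ref{q:main} by fixing the whole nilsemigroup rather than only its size.

\begin{question}\label{q:nilsemigroup}
Given a Kunz nilsemigroup $N$, which intervals occur as $\Lambda(S)$ for a numerical semigroup $S$ with Kunz nilsemigroup $N$?
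\end{question}

The semigroups in Theorem~\ref{t:family} have at least $m - \alpha$ minimal generators.  At the other extreme, the Kunz poset of a numerical semigroup with at most three generators has at most two maximal elements~\cite{numerical}, so its decompositions have length at most two.

\begin{question}\label{q:embdim}
Is there an integer $e$ such that every interval $[\alpha,\beta]$ with $2 \le \alpha \le \beta$ occurs for a numerical semigroup with at most $e$ generators?  Does $e = 4$ suffice?
\end{question}

Lastly, Corollary~\ref{c:symmetric} shows that symmetric decompositions also have an interval of lengths, but the constructions in Sections~\ref{sec:upperbound} and~\ref{sec:family} use components with Frobenius numbers of both parities.

\begin{question}\label{q:symmetric}
For fixed $m$, which intervals occur when every component is required to be symmetric?
\end{question}

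\end{document}
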